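\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath}
\usepackage[all]{xy}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\rdim}[1]{#1\text{-}\dim}
\newcommand{\rcodim}[1]{#1\text{-}\codim}
\newcommand{\heading}[1]{\vspace{0.5cm}\centerline{\bf #1}\nopagebreak\vspace{0.2cm}}
\newcommand{\qed}{\hfill$\square$}

\title{\Large\bf Short Proofs for Dimensions Relative to Preresolving Subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=18pt
\maketitle

\begin{abstract}
Huang proved that the dimension relative to a preresolving subcategory can be computed by resolutions whose terms, apart from the last, lie in a proper generator. He also gave three conditions under which it equals the dimension relative to that generator. We reprove both theorems in full. The first follows by repeating a single pull-back. The second follows from two lines of dimension shifting, which also remove several of its hypotheses.
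\end{abstract}

\heading{1. Introduction}

A relative homological dimension is the least length of a resolution by objects of a chosen subcategory $\sT$. Often $\sT$ is generated by a much smaller subcategory $\sC$, as the Gorenstein projective modules are generated by the projective ones. One then asks how many terms of a $\sT$-resolution can be taken in $\sC$, and when all of them can. For preresolving $\sT$, Huang answered the first question in [Hu2, Theorem 3.6] and the second in [Hu2, Theorem 3.10]. Our aim is to give simpler proofs of these two theorems.

The original proof of the first theorem factors each differential through its image, forms two $3\times 3$ pull-back diagrams, and uses a lemma of [Hu1] to carry properness through them. The same two-diagram step appears for Gorenstein projective modules in [HH] and, recently, for extriangulated categories in [HSL, Lemma 3.5]. The original proof of the second theorem treats three cases. Together they use Lemmas 2.4, 2.6 and 2.7, Propositions 2.3 and 3.4 and Theorem 3.8 of [Hu2], and constructions of proper resolutions from [Hu1]. We need none of these results.

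Section 2 contains the definitions and two elementary lemmas, one on pull-backs and one on dimension shifting.

Section 3 contains the proofs. For the first theorem we pull back the differential itself, so no image has to be formed, and one square replaces the two diagrams. For the second we compute directly the one $\Ext^1$ group that obstructs a splitting. Two of Huang's three cases then become a single statement, which does not require $\sT$ to be preresolving. Both devices are classical, and Remark 3.4 credits them. What we contribute is the shorter route to the two theorems.

Section 4 records the dual statements. In Section 5 we recover the accompanying results of [Hu2] on cosyzygies and codimensions, and correct an auxiliary assertion of that paper.

We work in an arbitrary abelian category $\sA$. A subcategory always means a full additive one, and $\Ext$ is Yoneda's, with its long exact sequences [M1, Chapter XII].

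\heading{2. Preliminaries}

Let $\sX$ be a subcategory of $\sA$. An {\it $\sX$-resolution of length $n$} of an object $A$ is an exact sequence $0\to X_n\to\cdots\to X_0\to A\to 0$ with all $X_i\in\sX$. The least such $n$ is $\rdim{\sX}A$, which is $\infty$ if there is none. Reversing the arrows defines $\rcodim{\sX}A$. We write $A\in\sX^{\bot}$ if $\Ext^{\geq1}(X,A)=0$ for all $X\in\sX$, and $A\in{^{\bot}\sX}$ if $\Ext^{\geq1}(A,X)=0$ for all $X\in\sX$.

\medskip

{\bf Definition 2.1.} ([Hu2]) Let $\sE$ and $\sC\subseteq\sT$ be subcategories of $\sA$.

(1) A short exact sequence is {\it $\sE$-proper} if it stays exact under $\Hom(E,-)$ for each $E\in\sE$. Equivalently, every morphism from such an $E$ to its last term lifts to its middle term.

(2) $\sC$ is an {\it $\sE$-proper generator} for $\sT$ if each $T\in\sT$ fits into an $\sE$-proper sequence $0\to L\to C\to T\to 0$ with $C\in\sC$ and $L\in\sT$. It is a {\it cogenerator} for $\sT$ if each $T\in\sT$ fits into an exact sequence $0\to T\to C\to Z\to 0$ with $C\in\sC$ and $Z\in\sT$.

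(3) $\sT$ is {\it $\sE$-preresolving} if it has an $\sE$-proper generator and contains the middle term of every $\sE$-proper sequence whose end terms lie in $\sT$.

\medskip

{\bf Lemma 2.2.} {\it Let $0\to L\to C\xrightarrow{p}Y\to 0$ be an $\sE$-proper sequence, and let $f:B\to Y$ be any morphism. The pull-back of $f$ and $p$ gives a commutative diagram
$$\xymatrix{
0\ar[r] & L\ar[r]\ar@{=}[d] & P\ar[r]^{q}\ar[d]^{g} & B\ar[r]\ar[d]^{f} & 0\\
0\ar[r] & L\ar[r] & C\ar[r]^{p} & Y\ar[r] & 0}$$
whose upper row is $\sE$-proper. Moreover, $q$ and $p$ induce isomorphisms $\Ker g\cong\Ker f$ and $\Coker g\cong\Coker f$.}

\medskip

{\it Proof.} The upper row is exact, since the pull-back of an epimorphism is an epimorphism with the same kernel [M2, VIII.4, Proposition 2]. The snake lemma gives the two isomorphisms. Given $u:E\to B$ with $E\in\sE$, write $fu=pv$. Then $(u,v):E\to P$ lifts $u$. \qed

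\medskip

{\bf Lemma 2.3.} {\it Let $0\to M\to X_{m-1}\to\cdots\to X_0\to N\to 0$ be exact with $m\geq0$ and all $X_j\in\sX$, and let $i\geq1$.

(1) If $\Ext^{\geq1}(X,Y)=0$ for all $X\in\sX$, then $\Ext^i(M,Y)\cong\Ext^{m+i}(N,Y)$.

(2) If $\Ext^{\geq1}(Y,X)=0$ for all $X\in\sX$, then $\Ext^{m+i}(Y,M)\cong\Ext^{i}(Y,N)$.}

\medskip

{\it Proof.} For $m=0$ we have $M\cong N$. Otherwise cut the sequence into $m$ short exact sequences and compose their connecting maps, which are bijective by hypothesis. \qed

\heading{3. Computing and Comparing Relative Dimensions}

In Proposition 3.1 and Theorem 3.2, $\sT$ is $\sE$-preresolving with an $\sE$-proper generator $\sC$, and $n\geq 0$.

\medskip

{\bf Proposition 3.1.} {\it From an exact sequence
$$0\to M\to T_n\to T_{n-1}\to\cdots\to T_0\to A\to 0$$
with all $T_i\in\sT$ one obtains an exact sequence
$$0\to M\to K\to C_{n-1}\to\cdots\to C_0\to A\to 0$$
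with $K\in\sT$ and all $C_i\in\sC$.}

\medskip

{\it Proof.} Consider a differential $f:T_{i+1}\to T_i$. Choose an $\sE$-proper sequence $0\to L\to C\to T_i\to 0$ with $C\in\sC$ and $L\in\sT$. Lemma 2.2 gives $g:P\to C$ with the same kernel and cokernel as $f$, so $g$ can be spliced into the sequence in place of $f$ without losing exactness. Also $P\in\sT$, because $0\to L\to P\to T_{i+1}\to0$ is $\sE$-proper.

This replacement puts an object of $\sC$ in position $i$ and an object of $\sT$ in position $i+1$, and changes no other term. Perform it for $i=0,1,\dots,n-1$ in turn. \qed

\medskip

The case $M=0$ is Huang's first theorem.

\medskip

{\bf Theorem 3.2.} ([Hu2, Theorem 3.6]) {\it An object $A$ satisfies $\rdim{\sT}A\leq n$ if and only if there is an exact sequence
$$0\to K\to C_{n-1}\to\cdots\to C_0\to A\to 0\eqno{(3.1)}$$
with $K\in\sT$ and all $C_i\in\sC$.}

\medskip

{\it Proof.} The sequence (3.1) is a $\sT$-resolution of length $n$. Conversely, pad a shortest $\sT$-resolution with zeros to length $n$ and apply Proposition 3.1. \qed

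\medskip

We turn to the second theorem, which we state with all of its hypotheses.

\medskip

{\bf Theorem 3.3.} {\it Let $\sC\subseteq\sT\subseteq{^{\bot}\sC}$ be subcategories of $\sA$, with $\sC$ closed under direct summands. Then $\rdim{\sT}A=\rdim{\sC}A$ in each of the following cases.

(1) $\rdim{\sC}A<\infty$.

(2) $\sT$ is $\sE$-preresolving, $\sC$ is both an $\sE$-proper generator and a cogenerator for $\sT$, $\sT\subseteq\sC^{\bot}$, and $\Ext^1(T,A)=0$ for all $T\in\sT$.}

\medskip

{\it Proof.} Put $n=\rdim{\sT}A$ and $t=\rdim{\sC}A$. Clearly $n\leq t$, so we may assume that $n$ is finite.

(1) Suppose $n<t$. Take a $\sT$-resolution $T_\bullet$ of $A$ of length $n$ and a $\sC$-resolution $C_\bullet$ of length $t$, and put $Z=\Coker(C_t\to C_{t-1})$. Since $\sT\subseteq{^{\bot}\sC}$, Lemma 2.3(1) applies along $C_\bullet$ and then along $T_\bullet$, and gives
$$\Ext^1(Z,C_t)\cong\Ext^t(A,C_t)\cong\Ext^{t-n}(T_n,C_t)=0.$$
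So $Z$ is a direct summand of $C_{t-1}$ and lies in $\sC$. Then $0\to Z\to C_{t-2}\to\cdots\to C_0\to A\to0$ is a $\sC$-resolution of length $t-1$, a contradiction.

(2) Take (3.1). Using the cogenerator $n+1$ times, we get exact sequences
$$0\to K\to C^0\to Z\to0,\qquad 0\to Z\to C^1\to\cdots\to C^n\to T\to0$$
with $T\in\sT$ and all $C^j\in\sC$. Since $K\in\sC^{\bot}$, Lemma 2.3(1) applies to the second of them. Since $T\in{^{\bot}\sC}$, Lemma 2.3(2) applies to (3.1). Hence
$$\Ext^1(Z,K)\cong\Ext^{n+1}(T,K)\cong\Ext^1(T,A)=0.$$
So $K$ is a direct summand of $C^0$ and lies in $\sC$. Now (3.1) shows that $t\leq n$. \qed

\medskip

Theorem 3.3 contains all of [Hu2, Theorem 3.10]. There $\sT$ is $\sE$-preresolving with an $\sE$-proper generator $\sC$ closed under direct summands, and $\sT\subseteq\sC^{\bot}\cap{^{\bot}\sC}$. The equality is asserted in three cases:
\begin{itemize}
\item[(a)] $\rdim{\sC}A<\infty$, $\sE=\sC$, and $\sT$ is closed under kernels of $\sC$-proper epimorphisms;
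\item[(b)] $\rdim{\sC}A<\infty$, $\sE=\sC$, and the objects of finite $\sC$-dimension are closed under direct summands;
\item[(c)] $A\in\sT^{\bot}$, and $\sC$ is a cogenerator for $\sT$.
\end{itemize}
Case (c) falls under (2), and cases (a) and (b) fall under (1). In (a) and (b), therefore, only the first listed condition is needed, and the preresolving, generator and $\sC^{\bot}$ hypotheses can be dropped as well.

\medskip

{\it Remark 3.4.} (1) Pulling back one differential at a time is the usual way to resolve a right bounded complex; see [K, Lemma 4.1] and, for the form closest to ours, [HR, Lemma 3.12]. In those results every object of the ambient category has a cover in the subcategory. Here only objects of $\sT$ have one, and the point is that properness keeps each pull-back inside $\sT$. When $\sT$ is closed under all extensions, the codimension form of Proposition 3.1 (Corollary 5.1(1) below) is dual to the approximation theorem [AB, Theorem 1.1].

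(2) The proof of Theorem 3.3(1) is the classical argument that detects a finite projective dimension by $\Ext$; compare [MS, Theorem 2.1] and [MDZ, Theorem 3.3]. For resolving $\sT$ with a coproper cogenerator $\sC$, in a category with enough projectives, the same equality is obtained by means of approximations in [Hu3, Corollary 3.5(2)].

(3) The model for Theorem 3.3(2) is [AB, Proposition 3.6], where $\sT$ is closed under all extensions. Huang proves case (c) by showing, one syzygy after another, that $K\in\sT^{\bot}$. Our proof splits the same sequence $0\to K\to C^0\to Z\to 0$ as his, but in one step.

\heading{4. Dual Statements}

The terms {\it $\sE$-precoresolving}, {\it $\sE$-coproper cogenerator} and {\it generator} are defined by reading Definition 2.1 in $\sA^{op}$. Applied to $\sA^{op}$, Theorems 3.2 and 3.3 become the following statements, which contain [Hu2, Theorems 4.6 and 4.10].

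\medskip

{\bf Theorem 4.1.} {\it Let $\sT$ be $\sE$-precoresolving with an $\sE$-coproper cogenerator $\sC$, and let $n\geq0$. Then $\rcodim{\sT}M\leq n$ if and only if there is an exact sequence $0\to M\to C^0\to\cdots\to C^{n-1}\to K\to0$ with $K\in\sT$ and all $C^i\in\sC$.}

\medskip

{\bf Theorem 4.2.} {\it Let $\sC\subseteq\sT\subseteq\sC^{\bot}$, with $\sC$ closed under direct summands. Then $\rcodim{\sT}M=\rcodim{\sC}M$ in each of the following cases.

(1) $\rcodim{\sC}M<\infty$.

(2) $\sT$ is $\sE$-precoresolving, $\sC$ is both an $\sE$-coproper cogenerator and a generator for $\sT$, $\sT\subseteq{^{\bot}\sC}$, and $\Ext^1(M,T)=0$ for all $T\in\sT$.}

\heading{5. Consequences and a Correction}

Let $\sT$ again be $\sE$-preresolving with an $\sE$-proper generator $\sC$. The case $n=1$ of Proposition 3.1 is [Hu2, Proposition 3.3(1)]. We also recover Theorem 3.7 and Proposition 3.4 of that paper.

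\medskip

{\bf Corollary 5.1.} {\it (1) For $n\geq0$, we have $\rcodim{\sT}M\leq n$ if and only if there is an exact sequence $0\to M\to K\to C^1\to\cdots\to C^n\to0$ with $K\in\sT$ and all $C^i\in\sC$.

(2) Let $n\geq1$, and let $0\to M\to T_{n-1}\to\cdots\to T_0\to A\to0$ be exact with all $T_i\in\sT$. Then there are an exact sequence $0\to N\to C_{n-1}\to\cdots\to C_0\to A\to0$ with all $C_i\in\sC$ and an $\sE$-proper sequence $0\to L\to N\to M\to0$ with $L\in\sT$.}

\medskip

{\it Proof.} (1) One implication is clear, and the other is Proposition 3.1 with $A=0$.

(2) By Proposition 3.1 we may assume that $T_i\in\sC$ for $i<n-1$. Choose an $\sE$-proper sequence $0\to L\to C_{n-1}\to T_{n-1}\to0$ with $C_{n-1}\in\sC$ and $L\in\sT$. Apply Lemma 2.2 to $f:M\to T_{n-1}$ and take $N=P$. \qed

\medskip

It is also asserted in [Hu2, Proposition 3.3(2)] that, for $n=1$, the construction preserves $\Hom(X,-)$-exactness for an arbitrary object $X$. Neither of the two theorems depends on this assertion, and it needs a restriction on $X$.

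\medskip

{\bf Example 5.2.} Let $\sA=\sT$ be the category of abelian groups, and let $\sE=\sC$ consist of the free groups. Put $M=T_1=0$ and $T_0=A=X=\mathbb{Z}/2$, with $T_0\to A$ the identity. Then $0\to M\to T_1\to T_0\to A\to0$ is $\Hom(X,-)$-exact. But no sequence ending in $C\to A\to0$ with $C$ free is $\Hom(X,-)$-exact, since $\Hom(X,C)=0\neq\Hom(X,A)$.

\medskip

The assertion does hold for $X\in\sE$, and then for every $n$.

\medskip

{\bf Proposition 5.3.} {\it Let $X\in\sE$. The sequence constructed in Proposition 3.1 is $\Hom(X,-)$-exact if and only if the given sequence is.}

\medskip

{\it Proof.} At each replacement, $q$, $p$ and identity maps define an epimorphism from the new complex to the old one, whose kernel is the complex $0\to L\xrightarrow{1}L\to0$. This short exact sequence of complexes is $\sE$-proper in each degree by Lemma 2.2, so it stays exact under $\Hom(X,-)$. The kernel stays acyclic, so the two resulting complexes have the same homology. \qed

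\end{document}
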